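\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\def\R{\mathbb{R}}
\def\p{\partial}
\def\sS{\mathsf{S}}
\def\sP{\mathsf{P}}
\def\ta{\mathfrak{a}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[3D GWW Above a Periodic Bottom]{Instability of the zero solution for the 3D gravity water waves system above a periodic bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the zero solution of the $3D$ irrotational gravity water waves system is unstable above every smooth periodic bottom that is not flat. For any $s>1/2$, there are smooth compactly supported data, arbitrarily small in any prescribed Sobolev space, whose solutions become arbitrarily large in $H^s(\R^2)$. As a consequence, generic data do not have a bounded global solution. The same holds almost surely above a random bottom.
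\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the effect of the sea bed on the long time behavior of small gravity waves. The fluid is three dimensional, inviscid, incompressible and irrotational. It lies below a vacuum, and there is no surface tension.

Wang \cite{Wang} asked how a fixed bottom changes the solution in the long run, and in particular whether it affects the stability of the zero solution. He proved that a flat bottom does not: small, smooth and localized data lead to global solutions that scatter. In infinite depth, it is now known that the localization is unnecessary, see Ifrim--Pineau--Tataru \cite{IPT}. Since the bottom has an exponentially small effect on short waves, one might expect that a gentle variation of the depth cannot make Sobolev norms grow.

We show that this expectation is wrong. Any periodic ripple of the bottom, however low, destroys the stability of the zero solution in Sobolev spaces. The ripple allows long waves to pass energy to arbitrarily short waves.

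\subsection{Gravity water waves system above a variable bottom}

We normalize the gravity constant to be $1$. Let $b\in C_b^\infty(\R^2)$, i.e., $b$ is bounded together with all its derivatives, and assume that $\sup b<1$. The water region is
\[
\Omega(t):=\{(x,y):x\in\R^2,\ -1+b(x)\le y\le h(t,x)\}.
\]
The velocity potential $\phi$ is harmonic in $\Omega(t)$, has zero normal derivative on the bottom, and equals $\psi(t,x)$ on the interface. With the Dirichlet--Neumann operator $G(h)\psi:=(\p_y\phi-\nabla h\cdot\nabla\phi)|_{y=h}$, the equations of motion are
\begin{equation}\label{ww}
\left\{\begin{array}{l}
\p_t h=G(h)\psi,\\[1mm]
\p_t\psi=-h-\dfrac12|\nabla\psi|^2+\dfrac{(G(h)\psi+\nabla h\cdot\nabla\psi)^2}{2(1+|\nabla h|^2)}.
\end{array}\right.
\end{equation}
The energy $\frac12\int(h^2+\psi G(h)\psi)\,dx$ is conserved. When $h$ is small in $W^{1,\infty}$, it is comparable to $\|(h,\Lambda\psi)\|_{L^2}^2$, where $\Lambda:=\sqrt{|\nabla|\tanh|\nabla|}$.

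\subsection{Previous results}

The local theory above a variable bottom is due to Lannes \cite{Lannes} and Alazard--Burq--Zuily \cite{ABZ}. See Alvarez-Samaniego--Lannes \cite{AL} for large time existence.

For small localized data in $3D$, global regularity was proved by Germain--Masmoudi--Shatah \cite{GMS} and Wu \cite{Wu} in infinite depth, and by Wang \cite{Wang} above a flat bottom. Lokharu--Nilsson \cite{LN} ruled out localized traveling waves of any size in both settings. For data without localization in infinite depth, Zheng \cite{Zheng} proved almost global existence. Ifrim--Pineau--Tataru \cite{IPT} then proved global existence, with Sobolev bounds that are uniform in time, assuming smallness only in a critical space, which is $\dot B^2_{2,1}$ for $h$.

On the side of growth, Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT} used a chain of resonances to build solutions of the cubic Schr\"odinger equation on the torus that start small and become large in $H^s$. Langella--Maspero--Murgante--Terracina \cite{LMMT} recently obtained growth of high Sobolev norms for gravity water waves with constant vorticity.

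The Bloch theory of linear water waves above a periodic bottom was developed in \cite{CGLS,LMS}. See \cite{CLS} for a resonance with the bottom in the shallow water regime. The interaction of three surface waves with one Fourier mode of the bottom is known as class III Bragg resonance, see Liu--Yue \cite{LY}. Chains of Bragg resonances for internal waves were studied in \cite{CLA}. The three-wave approximation of water waves was justified by Schneider--Wayne \cite{SW} for a flat bottom with surface tension.

\subsection{Main result}

Our main result is the following theorem.

\begin{theorem}\label{thm1}
Let $b$ be smooth, periodic with respect to a lattice $\Gamma\subset\R^2$, and not constant, with $\max b<1$. Let $s>1/2$, $K\in\mathbb N$ and $\epsilon>0$. Then there exist $(h_0,\psi_0)\in C_c^\infty(\R^2)$, a time $T>0$, and a solution $(h,\psi)\in C^\infty([0,T];H^\infty)$ of \eqref{ww} with these data such that
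\begin{equation}\label{main}
\|(h_0,\Lambda\psi_0)\|_{H^K}\le\epsilon,\qquad \|h(T)\|_{H^s}\ge\epsilon^{-1},\qquad \sup_{t\in[0,T]}\|h(t)\|_{W^{1,\infty}}\le\epsilon .
\end{equation}
If $s>1$, we can also require that
\begin{equation}\label{low}
\|\psi_0\|_{L^2}+\||\nabla|^{-1/2}h_0\|_{L^2}\le\epsilon .
\end{equation}
\end{theorem}

The failure of boundedness is typical. We call a solution on $[0,\infty)$ \emph{bounded} if $\sup_t\|(h,\Lambda\psi)(t)\|_{H^4}<\infty$ and $\inf_{t,x}(1-b+h)>0$.

\begin{theorem}\label{thm2}
Let $b$ be as in Theorem \ref{thm1} and let $K\ge5$. The data that have a bounded solution form a meagre subset of $H^K\times H^K$.
\end{theorem}

Exact periodicity is not needed.

\begin{theorem}\label{thm3}
\textup{(i)} Let $b(x)=\sum_{l\in\mathbb Z^2}Z_l\,b_*(x-l)$, where $0\ne b_*\in C_c^\infty$ and the $Z_l$ are independent, identically distributed, nonconstant random variables with $\|Z_0\|_{L^\infty}\sup_x\sum_l|b_*(x-l)|<1$. Then, almost surely, the conclusions of Theorems \ref{thm1} and \ref{thm2} hold above $b$.

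\textup{(ii)} Every neighborhood of $0$ in $C_b^\infty$ contains a bottom that tends to $0$ at infinity and above which \eqref{main} can be achieved for all $s>1/2$, $K$ and $\epsilon$.
\end{theorem}

\begin{remark}
Theorem \ref{thm1} applies to $b=c\cos x_1$ for every $0<c<1$. It covers the critical space $H^2$, and also $H^1$, which measures the excess area of the interface. Hence the uniform bounds of \cite{IPT} have no analogue above any periodic bottom that is not flat. By \eqref{low}, some extra smallness at low frequencies does not help.
\end{remark}

\begin{remark}
Our data are not small in weighted spaces, so the analogue of \cite{Wang} for localized data above a periodic bottom remains open. We do not construct a singularity, we do not estimate $T$, and we do not know whether \eqref{main} is possible for $0<s\le1/2$.
\end{remark}

\subsection{Main ideas of the proof of Theorem \ref{thm1}}

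We use wave packets of amplitude $a$ and diameter $1/a$, on a time interval of length $O(1/a)$. Their Sobolev norms have finite limits as $a\to0$, and their envelopes solve a system of three-wave equations. The proof rests on three observations.

The first observation is that short waves can feel the bottom through long waves. A long wave creates a current, and the bottom imprints on this current a periodic pattern that reaches the interface. By unique continuation, this pattern has a nonzero Fourier mode $m$ unless the bottom is flat. A short wave of frequency $k$ resonates with a suitable long wave of frequency $\xi$, $|\xi|\sim|k|^{-1/2}$, and moves to the frequency $k+m+\xi$. The process can be repeated indefinitely. We call the short waves \emph{signals} and the long waves \emph{pumps}.

The second observation is that these steps become cheap at high frequency. We measure a wave by its \emph{action}, i.e., its energy divided by its time frequency. At frequency $\kappa$, the coupling constant has size $\kappa^{3/4}$, while the group velocities of consecutive signals differ by only $\kappa^{-3/2}$. As a result, a pump of action $\kappa^{-3+\delta}$ converts a weak signal almost completely, and these costs are summable along the chain.

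The third observation is that a signal can be split. The interaction is perturbative only if the signal is weak, and this requirement becomes stricter as $\kappa$ grows. So we repeatedly divide the signal into pulses that travel apart, and we give each pulse its own pumps. This is possible because generic lines in the three dimensional space-time do not meet. Raising a signal of action $N$ to frequency $\kappa$ then costs an energy of about $N\kappa^{3/2}$, and it produces a squared $H^s$-norm of size $N\kappa^{2s+1/2}$. This is the origin of the condition $s>1/2$.

The shape of the pumps is borrowed from the composite pulses of magnetic resonance, see Khaneja--Li \cite{KL}. To return to \eqref{ww}, we use nonlinear geometric optics, see for example \cite{JMR}, carried to high order as in Grenier \cite{Grenier}.

\subsection{The outline of this paper}
\begin{enumerate}
\item[$\bullet$] In section \ref{sec2}, we collect properties of the Dirichlet--Neumann operator and of its Bloch waves.
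\item[$\bullet$] In section \ref{sec3}, we reduce the three theorems to four propositions.
\item[$\bullet$] In section \ref{sec4}, we construct the cascade for the three-wave system.
\item[$\bullet$] In sections \ref{sec5} and \ref{sec6}, we build an approximate solution and correct it to an exact one.
\item[$\bullet$] In Appendix \ref{app}, we construct the chain of resonant frequencies.
\end{enumerate}

\section{Notation and Some Lemmas}\label{sec2}

\subsection{Notation}
We write $A\lesssim B$ if $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. Constants may depend on the bottom and on Sobolev indices. We set $|f|_r:=\|f\|_{W^{r,\infty}}$ and $D:=-i\nabla$. The dual lattice is $\Gamma^*:=\{l:l\cdot\Gamma\subset2\pi\mathbb Z\}$. The mean of a periodic function $u$ is $\langle u\rangle$, and $\widehat u(l):=\langle ue^{-il\cdot x}\rangle$. We abbreviate \eqref{ww} as $\p_tU=\mathcal F(U)$, where $U=(h,\psi)$, and we set
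\[
B:=\frac{G(h)\psi+\nabla h\cdot\nabla\psi}{1+|\nabla h|^2},\qquad V:=\nabla\psi-B\nabla h,\qquad \ta:=1+\p_tB+V\cdot\nabla B .
\]
For a solution, $\ta$ is the Taylor coefficient.

\subsection{The Dirichlet--Neumann operator}
We will use the formula for the shape derivative from \cite{Lannes},
\begin{equation}\label{shape}
d_hG(h)[\zeta]\psi=-G(h)(B\zeta)-\dv(V\zeta).
\end{equation}
The following estimates are far from optimal. In them we regard $G$ as a function of $q=(h,b)$.

\begin{lemma}\label{DN}
Assume that $|q|_2\lesssim1$ and $1-b+h\gtrsim1$. Then $\int\psi G(q)\psi\sim\|\Lambda\psi\|_{L^2}^2$, and for all integers $j,r\ge0$,
\begin{equation}\label{tame}
\|d^jG(q)[q_1,\dots,q_j]\psi\|_{H^r}\lesssim\sum_{r_0+\dots+r_{j+1}\le r}(1+|q|_{r_0+2})\prod_{i=1}^j|q_i|_{r_i+2}\,\|\psi\|_{H^{r_{j+1}+1}} .
\end{equation}
If $|q|_3\lesssim1$ and $|\alpha|=r\ge1$, then
\begin{equation}\label{comm}
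\|[\p^\alpha,G(q)]\psi\|_{L^2}\lesssim\|\psi\|_{H^r}+|q|_{r+2}\|\psi\|_{H^1}.
\end{equation}
If $q^\nu$ satisfies the first two assumptions uniformly and $q^\nu\to q$ in $W^{1,\infty}_{loc}$, then $d^jG(q^\nu)[q_1,\dots,q_j]\to d^jG(q)[q_1,\dots,q_j]$ strongly as operators from $H^{1/2}$ to $H^{-1/2}$.
\end{lemma}

\begin{proof}
Set $y=h+z(1-b+h)$ with $z\in[-1,0]$. The Dirichlet integral becomes $\int P\nabla_{x,z}\phi\cdot\nabla_{x,z}\phi$, where $P$ is uniformly positive definite and rational in $(z,q,\nabla q)$. The first claim follows from the Dirichlet principle.

The Lax--Milgram theorem and $H^2$ regularity in the strip bound $G(q)$ from $H^{1/2}$ to $H^{-1/2}$ and from $H^{3/2}$ to $H^{1/2}$, hence from $H^1$ to $L^2$. These bounds persist in a complex $W^{2,\infty}$ neighborhood of $q$, where $G$ is holomorphic. Cauchy's estimates give \eqref{tame} for $r=0$. Since $G$ commutes with simultaneous translations of $q$ and $\psi$, the operator $\p^\alpha$ distributes over $q$, $q_i$ and $\psi$ by the chain rule. Together with the interpolation inequalities for $|\cdot|_r$ and $\|\cdot\|_{H^r}$, this gives \eqref{tame} and \eqref{comm}.

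In the last claim, $P$ and its derivatives with respect to $q$ converge boundedly and pointwise. So the corresponding multiplication operators converge strongly on $L^2$, and by coercivity the solution operators of the variational problem converge strongly as well. Each $d^jG$ is a finite sum of compositions of such operators.
\end{proof}

\subsection{Bloch waves}
Let $b$ be as in Theorem \ref{thm1}. For $\xi\in\R^2$, define $G_\xi u:=e^{-i\xi\cdot x}G(0)(e^{i\xi\cdot x}u)$ on $L^2(\R^2/\Gamma)$. Fix $0<\ell<1-\max b$, and let $N_\xi\ge0$ be the corresponding operator for the layer between the bottom and $y=-\ell$. Minimizing the Dirichlet integral over the trace on $y=-\ell$, we obtain
\begin{equation}\label{schur}
G_\xi=\mathcal C-\mathcal S(\mathcal C+N_\xi)^{-1}\mathcal S,\qquad \mathcal C:=\frac{|D+\xi|}{\tanh(\ell|D+\xi|)},\quad \mathcal S:=\frac{|D+\xi|}{\sinh(\ell|D+\xi|)} .
\end{equation}
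Both symbols are analytic, the form $\mathcal C+N_\xi$ is analytic in $\xi$ and coercive on $H^{1/2}$, and $\mathcal S$ decays exponentially. Hence $G_\xi$ is an analytic family of self-adjoint operators with domain $H^1$ and compact resolvent. Since $G_{\xi+l}=e^{-il\cdot x}G_\xi e^{il\cdot x}$ for $l\in\Gamma^*$, we have uniformly in $\xi$, for some $c>0$,
\begin{equation}\label{Kbound}
\|\nabla_\xi G_\xi\|_{L^2\to L^2}+\big\|e^{c|D+\xi|}\big(G_\xi-|D+\xi|\big)e^{c|D+\xi|}\big\|_{L^2\to L^2}\lesssim1 .
\end{equation}
Moreover, $G_\xi\ge|D+\xi|\tanh(\ell|D+\xi|)$.

We call a pair $W=(\omega,\xi)\in\R\times(\R^2/\Gamma^*)$ \emph{characteristic} if $\omega^2$ is an eigenvalue of $G_\xi$. Suppose that $\omega>0$ and that this eigenvalue is simple, with eigenfunction $u$, $\langle|u|^2\rangle=1$. We then write $\omega_W:=\omega$ and $\varphi_W:=e^{i\xi\cdot x}u$, and we denote the group velocity by $v_W:=\nabla_\xi\omega$.

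\begin{lemma}[Long waves]\label{long}
For small $\xi$, the lowest eigenvalue $\omega_0(\xi)^2$ of $G_\xi$ is simple and analytic, and the others are bounded away from $0$. It has a normalized eigenfunction $u_\xi$ with
\[
\omega_0(\xi)^2=\xi\cdot M\xi+O(|\xi|^4),\qquad u_\xi=1+i\xi\cdot\chi+O(|\xi|^2)\quad\text{in }C^\infty .
\]
Here $M$ is positive definite and $\chi$ is real with mean zero. Moreover:
\begin{enumerate}
\item[(i)] $\widehat\chi(m)\ne0$ for some $m\in\Gamma^*\setminus\{0\}$.
\item[(ii)] For every unit vector $e$, the function $\omega_0(\rho e)$, $\rho>0$, extends to an odd analytic function of $\rho$ near $0$, which is not linear.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $G_0$ consists of the constants, and $G_{-\xi}$ is the complex conjugate of $G_\xi$. So the expansions follow from analytic perturbation theory and the lower bound on $G_\xi$.

The harmonic extension of $e^{i\xi\cdot x}u_\xi$ has the expansion $1+i\xi\cdot\Phi(x,y)+O(|\xi|^2)$. The function $\Phi$ is harmonic, its normal derivative vanishes on the bottom and on $y=0$, and $\Phi(x,0)=x+\chi(x)$. If $\chi\equiv0$, then $\Phi$ has the same Cauchy data as $x$ on $y=0$, so $\Phi\equiv x$. The condition on the bottom then gives $\nabla b\equiv0$. This proves (i).

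Suppose that $\omega_0(\rho e)^2=c\rho^2$ near $0$, where necessarily $c>0$. By Rellich's theorem \cite[Theorem VII.3.9]{Kato}, this eigenvalue continues analytically to all real $\rho$ as an eigenvalue of $G_{\rho e}$. By \eqref{Kbound} its derivative is bounded, which is a contradiction.
\end{proof}

\begin{lemma}[Short waves]\label{short}
There is $c>0$ such that every large eigenvalue $\lambda$ of $G_k$ lies within $e^{-c\lambda}$ of the set $\{|k+l|:l\in\Gamma^*\}$. Assume that $|k|$ is large and that
\begin{equation}\label{sep}
\big||k+l|-|k|\big|\gtrsim|k|^{-5}\qquad\text{for all }l\in\Gamma^*\setminus\{0\}.
\end{equation}
Then $G_k$ has a simple eigenvalue $\omega(k)^2$ such that $\omega(k)-|k|^{1/2}$ and its derivatives up to order three are $O(e^{-c|k|})$. Its Bloch wave equals $e^{ik\cdot x}+O(e^{-c|k|})$ in $H^1$ of a period cell.
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the modes $l$ with $|k+l|\ge\lambda/2$. By \eqref{Kbound}, $G_k$ differs by $O(e^{-c\lambda})$ in norm from $|D+k|\Pi\oplus(1-\Pi)G_k(1-\Pi)$. The second block has norm at most $\lambda/2+O(1)$. This gives the first claim. Under \eqref{sep}, we take $\lambda=|k|$ and perturb the isolated eigenvalue $|k|$. By \eqref{schur}, the same argument works on a complex ball of radius $\sim|k|^{-5}$ around $k$, with $\Pi$ fixed, and Cauchy's estimates bound the derivatives. The $H^1$ bound follows from the $L^2$ bound and the eigenvalue equation.
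\end{proof}

\section{The Set-up of the Construction}\label{sec3}

\subsection{The resonant chain}

\begin{proposition}\label{chain}
Let $n\in\mathbb N$, let $\kappa_0$ be sufficiently large, and set $\kappa_j:=\kappa_0+j$. For every $J\ge1$ there are short waves $\sS_j=(\omega(k_j),k_j)$, $0\le j\le J$, and long waves $\sP_j=(\omega_0(\xi_j),\xi_j)$, $0\le j<J$, with the following properties. The constants are independent of $j$, $J$ and $\kappa_0$.
\begin{enumerate}
\item[(a)] $|k_j|\sim\kappa_j$, $|\xi_j|\sim\kappa_j^{-1/2}$, each $k_j$ satisfies \eqref{sep}, and $\sS_{j+1}=\sS_j+\sP_j$.
\item[(b)] Among the pairs $\alpha\sS_j+\beta\sS_{j+1}$ with integers $|\alpha|,|\beta|\le n$, only those with $(\alpha,\beta)=(0,0),\pm(1,0),\pm(0,1),\pm(-1,1)$ are characteristic.
\item[(c)] The vectors $u_j:=v_{\sP_j}-v_{\sS_j}$ and $w_j:=v_{\sS_{j+1}}-v_{\sS_j}$ satisfy $|u_j|\sim1$ and $|w_j|\sim|\det(u_j,w_j)|\sim\kappa_j^{-3/2}$. No three of the $2J+1$ group velocities lie on a line.
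\item[(d)] Denote the frequencies and Bloch waves of $\sP_j,\sS_j,\sS_{j+1}$ by $\omega_i$ and $\varphi_i$, $i=1,2,3$. For a suitable phase of $\varphi_1$, the number
\begin{multline}\label{gamma}
\gamma_j:=(8\omega_1\omega_2\omega_3)^{-1/2}\Big\langle\omega_1\varphi_1\big(\nabla\varphi_2\cdot\nabla\bar\varphi_3-\omega_2^2\omega_3^2\varphi_2\bar\varphi_3\big)\\
+\omega_2\varphi_2\big(\nabla\varphi_1\cdot\nabla\bar\varphi_3-\omega_1^2\omega_3^2\varphi_1\bar\varphi_3\big)-\omega_3\bar\varphi_3\big(\nabla\varphi_1\cdot\nabla\varphi_2-\omega_1^2\omega_2^2\varphi_1\varphi_2\big)\Big\rangle
\end{multline}
is positive, and $\gamma_j\sim\kappa_j^{3/4}$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app}.
\end{proof}

We call $\{\sP_j,\sS_j,\sS_{j+1}\}$ a \emph{triad}. From now on $W$ ranges over the waves of the chain, and $D_W:=\p_\tau+v_W\cdot\nabla_X$. The envelopes $A_W(\tau,X)$ will be real solutions of the three-wave system
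\begin{equation}\label{3w}
\left\{\begin{array}{l}
D_{\sS_j}A_{\sS_j}=\gamma_{j-1}A_{\sP_{j-1}}A_{\sS_{j-1}}-\gamma_jA_{\sP_j}A_{\sS_{j+1}},\\[1mm]
D_{\sP_j}A_{\sP_j}=-\gamma_jA_{\sS_j}A_{\sS_{j+1}},
\end{array}\right.
\end{equation}
where $\gamma_{-1}=\gamma_J=0$. The action of the wave $W$ is $\|A_W\|_{L^2_X}^2$.

\begin{definition}\label{separated}
A smooth solution of \eqref{3w} on $[0,\tau_*]\times\R^2$ is \emph{separated} if there are compact sets $T_W\supset\supp A_W$ such that:
\begin{enumerate}
\item[(i)] $T_W$ is invariant under the forward flow of $D_W$, up to the time $\tau_*$;
\item[(ii)] each point belongs either to at most one of these sets, or to exactly the three sets of one triad;
\item[(iii)] the second case does not occur at $\tau=0$ or at $\tau=\tau_*$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{cascade}
Let $\delta\in(0,1/10)$ and let $\kappa_0$ be sufficiently large, depending also on $\delta$. For every $J$ and every $0<N\le\kappa_0^{-4-\delta}$, there is a separated solution with $A_{\sS_j}(0)=0$ for $j\ge1$ and
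\[
\|A_{\sS_0}(0)\|_{L^2}^2=N,\qquad \|A_{\sP_j}(0)\|_{L^2}^2\lesssim\kappa_j^{-3+\delta}+N\kappa_j^{1+2\delta},\qquad \|A_{\sS_J}(\tau_*)\|_{L^2}^2\ge N/4 .
\]
The constant is independent of $j$, $J$, $\kappa_0$ and $N$.
\end{proposition}
\begin{proof}
See section \ref{sec4}.
\end{proof}

\subsection{From the three-wave system to the water waves system}

Define $E_W:=(2\omega_W)^{-1/2}(i\omega_W,1)\,\varphi_W(x)e^{-i\omega_Wt}$. This is a solution of the linearization of \eqref{ww} at zero.

\begin{proposition}\label{approx}
Consider a chain as in Proposition \ref{chain}, with $n\ge2$, and a separated solution. For small $a>0$, there is a real smooth function $U_a$ on $[0,\tau_*/a]\times\R^2$, with compact support, such that for all $i,r\ge0$, uniformly in $t$ and $a$,
\begin{gather}
\Big\|U_a-2a\operatorname{Re}\sum_WA_W(at,ax)E_W\Big\|_{L^p}\lesssim a^{2-2/p}\quad(1\le p\le\infty),\label{lead}\\
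\|\p_t^iU_a\|_{H^r}+a^{-1}|\p_t^iU_a|_r\le C_{i,r},\label{size}\\
\|\p_t^i(\p_tU_a-\mathcal F(U_a))\|_{H^r}\lesssim a^n.\notag
\end{gather}
The bound \eqref{lead} also holds for all spatial derivatives. The constants depend on the chain and on the separated solution.
\end{proposition}
\begin{proof}
See section \ref{sec5}.
\end{proof}

We call a set $\mathfrak B$ of bottoms \emph{admissible} if it is bounded in $C_b^\infty$ and $\sup_{b\in\mathfrak B}\sup_xb<1$.

\begin{proposition}\label{exact}
There is an absolute constant $n_*\in\mathbb N$ with the following property. Given an admissible set $\mathfrak B$, a number $\tau_*$ and constants $C_{i,r}$, there is $a_0>0$ such that, if $a<a_0$, $b\in\mathfrak B$, and $U_a$ satisfies \eqref{size} and
\begin{equation}\label{res}
\sum_{i\le2}\|\p_t^i(\p_tU_a-\mathcal F(U_a))\|_{H^{n_*}}\le a^{n_*}\qquad\text{on }[0,\tau_*/a],
\end{equation}
then \eqref{ww} has a solution $U\in C^\infty([0,\tau_*/a];H^\infty)$ with $U(0)=U_a(0)$, $\|U-U_a\|_{H^4}\le a$ and $\ta\ge1/2$.
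\end{proposition}
\begin{proof}
See section \ref{sec6}.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\sigma=1/2$ if $s>1$, and $\sigma=-1/2$ otherwise. Fix $\delta\in(0,1/10)$ with $3\delta<2s-3/2-\sigma$. We apply the four propositions with
\[
n=n_*+1,\qquad N=\kappa_J^{-2-\sigma-3\delta},\qquad T=\tau_*/a .
\]
We choose first $\kappa_0$ large, then $J$ large, and finally $a$ small. The last bound in \eqref{main} holds for small $a$.

The Fourier transform of $aA(ax)e^{i\xi\cdot x}u(x)$ concentrates at the points $\xi+l$ as $a\to0$. So its squared $L^2$-norm with a Fourier weight $\mathfrak m$ tends to $\|A\|_{L^2}^2\sum_l\mathfrak m(\xi+l)|\widehat u(l)|^2$. This applies to all weights below, because $\xi\notin\Gamma^*$. Different waves become orthogonal in the limit, because their envelopes have disjoint supports at $\tau=0$. The error in \eqref{lead} tends to zero in every $H^r$, and also in $L^{4/3}\subset\dot H^{-1/2}$.

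For a pump, Lemma \ref{long} gives $\omega_0(\xi_j)\sim|\xi_j|$ and $u_{\xi_j}=1+O(|\xi_j|)$. Hence a unit of action of $\sP_j$ contributes $O(\kappa_j^{-1/2})$ to $\|(h_0,\Lambda\psi_0)\|_{H^K}^2$, and $O(\kappa_j^{1/2})$ to the squares of the norms in \eqref{low}. A unit of action of $\sS_0$ contributes at most $C(\kappa_0,K)$. Here we used that $|k_0+l|\gtrsim\kappa_0^{-5}$ for $l\in\Gamma^*$, which follows from \eqref{sep} applied to $2l$. In the limit $a\to0$, the squares of the required norms of the data are therefore bounded by
\[
C(\kappa_0,K)N+C\sum_{j<J}\kappa_j^\sigma\big(\kappa_j^{-3+\delta}+N\kappa_j^{1+2\delta}\big)\le C(\kappa_0,K)N+C\kappa_0^{-1}+C\kappa_J^{-\delta}.
\]
This is as small as we wish.

At time $T$, we test $h$ against $aA_{\sS_J}(\tau_*,ax)e^{ik_J\cdot x}$. The $H^{-s}$-norm of this function tends to $(1+|k_J|^2)^{-s/2}\|A_{\sS_J}(\tau_*)\|_{L^2}$. The other envelopes vanish on its support, so by Lemma \ref{short} the pairing is $\gtrsim\kappa_J^{1/4}\|A_{\sS_J}(\tau_*)\|_{L^2}^2$ in absolute value. Therefore
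\[
\liminf_{a\to0}\|h(T)\|_{H^s}^2\gtrsim N\kappa_J^{2s+1/2}=\kappa_J^{2s-3/2-\sigma-3\delta},
\]
which tends to infinity with $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use two facts from \cite{ABZ}. First, $G(h):H^4\to H^3$ is bounded in terms of $\|h\|_{H^4}$ and a lower bound on the depth. Second, solutions with $(h,\psi)\in C_tH^3$ and $(V,B)\in C_tH^{5/2}$ are locally unique when the depth and the Taylor coefficient of the data have positive lower bounds, see \cite[Theorem 1.2]{ABZ}.

Let $Y_R$ be the set of data that have a global solution with $\|(h,\Lambda\psi)\|_{H^4}\le R$ and $1-b+h\ge1/R$. A sequence of such solutions with bounded data is bounded in $L^\infty H^4\cap W^{1,\infty}H^3$ on finite time intervals. So a subsequence converges locally uniformly, together with two spatial derivatives. By the last claim of Lemma \ref{DN} and the symmetry of $G$, the functions $G(h)\psi$ converge weakly to the correct limit. They are bounded in $H^3$, so the convergence is locally strong. Hence the limit is a solution with the same bounds. In particular, $Y_R$ is closed.

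Suppose that $Y_R$ contains a ball with center $U^0$. By Theorem \ref{thm1} and \eqref{low}, there is a solution $U=(h,\psi)$ such that $U(0)$ is smaller than the radius of this ball, $\ta\ge1/2$, and $\|h(T)\|_{H^2}>R$. Take $x_\nu\in\Gamma$ with $|x_\nu|\to\infty$. Then $U^0+U(0,\cdot-x_\nu)\in Y_R$. We translate the corresponding solutions back by $x_\nu$ and pass to the limit. We get a solution with data $U(0)$ that obeys the bound $R$. By uniqueness it equals $U$ on $[0,T]$, which is a contradiction. So each $Y_R$, $R\in\mathbb N$, is nowhere dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Fix an admissible set $\mathfrak B$ that contains a nonconstant periodic bottom $b_0$, and fix $s,K,\epsilon$. Take $U_a$ as in the proof of Theorem \ref{thm1} for $b_0$, with $a$ so small that Proposition \ref{exact} applies to $\mathfrak B$ and \eqref{res} holds with $a^{n_*}/2$. By Lemma \ref{DN} and interpolation, the left side of \eqref{res} depends continuously on $b\in\mathfrak B$ for locally uniform convergence, uniformly in $t\in[0,T]$. So there is $R$ such that the conclusion of Theorem \ref{thm1}, for these $s,K,\epsilon$, holds for all $b\in\mathfrak B$ with
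\begin{equation}\label{near}
|b-b_0|\le1/R\qquad\text{on }\{|x|\le R\}.
\end{equation}

For (i), choose two values $z_0\ne z_1$ in the support of the law of $Z_0$. Consider the constant configuration $z_0$, and the configuration that equals $z_1$ on $L\mathbb Z^2$ and $z_0$ elsewhere. For a large integer $L$, at least one of them gives a nonconstant periodic bottom $b_0$. By the Borel--Cantelli lemma, almost surely there are points $x_\nu\to\infty$ with $b(\cdot+x_\nu)\to b_0$ locally uniformly. This gives \eqref{near} after a translation. The proof of Theorem \ref{thm2} also applies with these $x_\nu$, the limit being a solution above $b_0$.

For (ii), we add up functions $c_i\cos x_1$, with small $c_i\to0$, smoothly cut off to disjoint discs centered in $2\pi\mathbb Z^2$. By \eqref{near}, we can take the $i$-th disc so large that it yields \eqref{main} with $s=1/2+1/i$, $K=i$ and $\epsilon=1/i$.
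\end{proof}

\section{The Cascade for the Three-Wave System}\label{sec4}

In this section we prove Proposition \ref{cascade}. Constants may depend on $\delta$.

\subsection{The shape of a pump}
The following lemma is a form of the controllability of ensembles \cite{KL}. Its proof is a standard argument for control systems on Lie groups \cite{JS}. Let
\[
\mathsf X:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathsf Y:=\begin{pmatrix}i/2&0\\0&-i/2\end{pmatrix}.
\]

\begin{lemma}\label{pulse}
For $\theta\in\R$ and $r\in\mathbb N$, there are $T_0>0$ and a real $\varpi\in C_c^\infty(-T_0,T_0)$ such that the propagator of $Z'=(\varpi(t)\mathsf X+\lambda\mathsf Y)Z$ from $-T_0$ to $T_0$ is $e^{\theta\mathsf X}+O(|\lambda|^r)$ for all $\lambda\in\R$.
\end{lemma}

\begin{proof}
The propagator is unitary, so it suffices to prescribe its Taylor polynomial in $\lambda$. We work with matrices over $\mathbb C[\lambda]/(\lambda^r)$. Let $\mathcal G$ be the connected Lie group whose real Lie algebra is generated by $\mathsf X$ and $\lambda\mathsf Y$. The propagators for all choices of $T_0$ and $\varpi$ form a semigroup $\Sigma\subset\mathcal G$.

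Short strong controls show that $e^{t\mathsf X}\in\overline\Sigma$ for all $t$. The zero control gives $e^{t\lambda\mathsf Y}$ for $t>0$. Conjugation by $e^{\pi\mathsf X/2}$ changes the sign of $\mathsf Y$. Hence $\overline\Sigma=\mathcal G$.

By Krener's theorem \cite{Krener}, there is a finite sequence of constant controls whose propagator, as a function of the positive durations, is a submersion at some point. We approximate these controls in $L^1$ by smooth ones that depend continuously on the durations. By a degree argument, the image still contains an open set $O$. For any $g\in\mathcal G$, the open set $gO^{-1}$ meets $\Sigma$. So $g\in\Sigma O\subset\Sigma$.
\end{proof}

\subsection{One encounter}
Fix a real $f_*\in C_c^\infty(\R^2)$ with $\|f_*\|_{L^2}=1$. We say that a free wave $A(X-v_W\tau)$ has \emph{profile} $A$.

The three space-time directions $(1,v_W)$ of a triad are linearly independent. A \emph{box} is a closed parallelepiped with edges in these directions. Its three \emph{cylinders} are the unions of the lines that meet it in one of these directions. Any two of the cylinders intersect exactly in the box. So if the three envelopes are supported in their cylinders, they are free outside the box and have incoming and outgoing profiles.

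\begin{lemma}\label{encounter}
Consider \eqref{3w} for the single triad $j$, and write $\kappa=\kappa_j$. Let $\theta\in\{\pi/4,\pi/2\}$ and $N'\le\kappa^{-4-\delta}$. Let $f_{in}\in C_c^\infty$ be real, and let $f_1$ be a translate of $f_*$ with $\|f_{in}-f_1\|_{L^2}\le2$. Then there is a smooth real solution on $\R\times\R^2$, supported in the cylinders of a box, with these properties.
\begin{enumerate}
\item[(i)] The incoming profiles of $\sS_j$ and $\sS_{j+1}$ are $\sqrt{N'}f_{in}$ and $0$. The incoming pump has action $\lesssim\kappa^{-3+\delta}$.
\item[(ii)] The outgoing profiles $\sqrt{N'}f_{out}$ and $\sqrt{N'}g_{out}$ of $\sS_j$ and $\sS_{j+1}$ satisfy, for some translate $f_2$ of $f_*$,
\[
\big\|(f_{out}-f_2\cos\theta,\ g_{out}-f_1\sin\theta)\big\|_{L^2}\le\|f_{in}-f_1\|_{L^2}+C\kappa^{-1-\delta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $f_1=f_*$. Set $\eta:=\kappa^{-\delta}$ and $t_0:=\eta/|w_j|\sim\kappa^{3/2-\delta}$. Within this proof we use coordinates $(t,y,z)$ defined by
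\[
X-v_{\sS_j}\tau=y\,w_j/|w_j|+z\,u_j,\qquad t=(\tau-z)/t_0 .
\]
By Proposition \ref{chain}(c), the linear map from $(y,z)$ to $X$ and its inverse are uniformly bounded. Write $A_{\sS_j}=\sqrt{N'}f$, $A_{\sS_{j+1}}=\sqrt{N'}g$ and $A_{\sP_j}=p/(\gamma_jt_0)$. The system becomes
\begin{equation}\label{scaled}
\p_tf=-pg,\qquad(\p_t+\eta\p_y)g=pf,\qquad\p_zp=-\mu fg,
\end{equation}
where $\mu:=\gamma_j^2t_0N'$. Note that
\begin{equation}\label{nu}
\mu/\eta=\gamma_j^2N'/|w_j|\lesssim\kappa^{-1-\delta}.
\end{equation}
Take $\varpi$ from Lemma \ref{pulse} with $r\delta\ge2$. The incoming pump is $p_0:=\varpi(t)\beta(y)$, where $\beta$ is a fixed cutoff that equals $1$ within distance $1$ of the $y$-support of $f_*$. Its action is $\sim(\gamma_j^2t_0)^{-1}\sim\kappa^{-3+\delta}$.

\smallskip
$\bullet$ \emph{Reduction to a linear system.} Let $q:=p-p_0$. We measure each unknown by its supremum along its own characteristics,
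\[
[f]:=\big\|\sup_t|f|\big\|_{L^2_{y,z}},\quad[g]:=\big\|\sup_t|g(t,y+\eta t,z)|\big\|_{L^2_{y,z}},\quad[q]:=\big\|\sup_z|q|\big\|_{L^2_{t,y}} .
\]
For a source term in one of the three equations, let $[\,\cdot\,]_*$ be the corresponding norm with the supremum replaced by an integral. The Cauchy--Schwarz inequality along the characteristics gives
\begin{equation}\label{bil}
[qg]_*\le\eta^{-1/2}[q][g],\qquad[qf]_*\le\eta^{-1/2}[q][f],\qquad[fg]_*\le\eta^{-1/2}[f][g].
\end{equation}
Consider the linear system $\p_tf=-p_0g+\sigma_1$, $(\p_t+\eta\p_y)g=p_0f+\sigma_2$, with data $(f_{in},0)$ for $t\le-T_0$. Since $p_0$ is real, the energy identity gives
\[
\sup_t\|(f,g)(t)\|_{L^2}^2\le\|f_{in}\|_{L^2}^2+2[\sigma_1]_*[f]+2[\sigma_2]_*[g].
\]
By Minkowski's inequality, $[p_0g]_*+[p_0f]_*\lesssim\sup_t\|(f,g)(t)\|_{L^2}$. Integrating along the characteristics and combining the two bounds, we obtain
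\begin{equation}\label{linest}
[f]+[g]\lesssim\|f_{in}\|_{L^2}+[\sigma_1]_*+[\sigma_2]_* .
\end{equation}
Let $(f^0,g^0)$ be the linear solution without sources. We solve \eqref{scaled} by iteration, with
\[
q=-\mu\int_{-\infty}^zfg\,dz',\qquad(\sigma_1,\sigma_2)=(-qg,qf).
\]
By \eqref{bil}, the sources are trilinear in $(f,g)$ with norm at most $\mu/\eta$. So \eqref{nu} and \eqref{linest} give a contraction, and
\begin{equation}\label{close}
[f-f^0]+[g-g^0]\lesssim\kappa^{-1-\delta}.
\end{equation}
The iteration preserves the support in the cylinders of any sufficiently large box. Each derivative of the solution solves the linearized system, with the same small constant and with sources made of lower derivatives. Using difference quotients, we see by induction that all derivatives have finite norms. Hence the solution is smooth.

\smallskip
$\bullet$ \emph{The linear system.} The flow of $(f^0,g^0)$ is unitary on $L^2$. So the part that comes from $f_{in}-f_*$ keeps its norm. The part that comes from $f_*$ stays in $\{\beta=1\}$ for $|t|\le T_0$, since $2\eta T_0\le1$. For this part we take the Fourier transform in $y$, with dual variable $\zeta$, and we set $\lambda=\eta\zeta$. The generator is then $\varpi\mathsf X+\lambda\mathsf Y-i\lambda/2$. By Lemma \ref{pulse}, for $t\ge T_0$ this part equals
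\[
\big(f_*(y-\eta T_0,z)\cos\theta,\ f_*(y-\eta t,z)\sin\theta\big)
\]
up to an error $O(\eta^r)=O(\kappa^{-2})$ in $L^2$. Finally, $y-\eta t=(y-|w_j|\tau)+|w_j|z$. So the passage to the profile of $\sS_{j+1}$ is an area preserving shear, which changes $f_*$ by $O(\kappa^{-3/2})$ in $L^2$. Together with \eqref{close}, this proves (ii).
\end{proof}

\subsection{Proof of Proposition \ref{cascade}}
We first determine the profiles and then arrange them in space-time.

\smallskip
$\bullet$ \emph{The tree of pulses.} Let $Q_j\in\{1,2,4,\dots\}$ be the least power of two with $N_j:=N/Q_j\le\kappa_j^{-4-\delta}$. Then
\[
Q_0=1,\qquad Q_{j+1}/Q_j\in\{1,2\},\qquad Q_j\le1+2N\kappa_j^{4+\delta}.
\]
At level $j$ there will be $Q_j$ pulses of the wave $\sS_j$. The \emph{error} of a pulse with profile $\sqrt{N_j}f$ is the minimum of $1$ and the $L^2$ distance from $f$ to the translates of $f_*$. We start with the single pulse $\sqrt Nf_*$. A pulse at level $j<J$ is treated as follows.
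\begin{enumerate}
\item[(1)] If its error is $1$, we send no pump. We count its descendants as pulses with profile $0$, which have error $1$.
\item[(2)] Otherwise, if $Q_{j+1}=Q_j$, we apply Lemma \ref{encounter} with $\theta=\pi/2$.
\item[(3)] Otherwise, we apply Lemma \ref{encounter} with $\theta=\pi/4$. Then we apply it to the outgoing wave $\sS_j$, with $\theta=\pi/2$ and $N'=N_j/2$. This is allowed, because the distance to the translates of $f_*$ is at most $\sqrt2(1+C\kappa_j^{-1-\delta})\le2$. We obtain two pulses at level $j+1$.
\end{enumerate}
By Lemma \ref{encounter}(ii) and the triangle inequality in $\ell^2$, the root mean square $e_j$ of the errors at level $j$ satisfies $e_{j+1}\le e_j+C\kappa_j^{-1-\delta}$. Hence $e_J\le C\kappa_0^{-\delta}\le1/2$. The total action of the pulses at level $J$ is therefore at least $N(1-e_J)^2\ge N/4$. We used at most $Q_{j+1}$ pumps $\sP_j$, and their total action is $\lesssim\kappa_j^{-3+\delta}+N\kappa_j^{1+2\delta}$.

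\smallskip
$\bullet$ \emph{The arrangement in space-time.} We represent each pump and each pulse that was actually created by a full line with direction $(1,v_W)$. Each encounter $E$ is a point where three of these lines meet. The first signal line passes through the origin. We place $E$ on its incoming signal line, a time $t_E>0$ after the preceding encounter on this line (after the origin, for the first encounter). The lines and the encounters form a tree.

We claim that, for generic $(t_E)$, two lines $L,L'$ that share no encounter are disjoint. Consider the path that joins them in the tree. Its intermediate lines are signal lines, and at least one of them carries a wave different from those of $L$ and $L'$. Indeed, we can take the signal line of lowest level on the path if it is intermediate, and its neighbor on the path otherwise. Since no three group velocities are collinear, the direction of this line is not in the span of the directions of $L$ and $L'$. So the condition $L\cap L'\ne\emptyset$ imposes a nontrivial linear equation on $(t_E)$. This proves the claim.

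Proceeding along the tree, we choose a box $B_E$ around each encounter. We take it so large that Lemma \ref{encounter} applies with it and that its cylinder contains the incoming signal tube. Here the \emph{tube} of a line is the set swept out in the forward direction by its initial support, if any, and by the boxes on it. The sizes of the boxes do not depend on $(t_E)$. Now we multiply all $t_E$ by a large constant. Then all boxes lie in $\{\tau>0\}$, and the tubes of disjoint lines are disjoint. Two tubes that meet at $E$ can intersect only near $E$, where they lie in the cylinders of $B_E$. So they intersect exactly in $B_E$.

Let $\tau_*$ be later than all boxes, and let $T_W$ be the union of the tubes of the wave $W$ in $\{0\le\tau\le\tau_*\}$. Outside the boxes all products in \eqref{3w} vanish. So the solutions given by Lemma \ref{encounter} patch together to a separated solution. The actions add at $\tau=0$ and $\tau=\tau_*$, because the supports are disjoint. \qed

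\section{The Approximate Solution}\label{sec5}

In this section we prove Proposition \ref{approx}. We set $\tau=at$ and $X=ax$.

\subsection{Two-scale expansions}
Let $\mathcal A_l$ be the space of finite sums of terms
\[
A(\tau,X)\,u(x)\,e^{i(\xi\cdot x-\omega t)}.
\]
Here $u$ is smooth and periodic, $A$ is smooth and compactly supported in $[0,\tau_*]\times\R^2$, and for some list of waves $W_1,\dots,W_r$ with $0\le r\le l$,
\[
(\omega,\xi)=\pm W_1\pm\dots\pm W_r,\qquad\supp A\subset T_{W_1}\cap\dots\cap T_{W_r}.
\]
The empty list puts no further condition on the support. Clearly $\mathcal A_l\mathcal A_{l'}\subset\mathcal A_{l+l'}$. Elements of $\mathcal A_l$ and their derivatives are $O(a^{-2/p})$ in $L^p$.

If $A\ne0$, then Definition \ref{separated}(ii) shows that the list lies in one triad. Hence, for $l\le n$, Proposition \ref{chain}(b) leaves three possibilities: $(\omega,\xi)$ is not characteristic, or it is $0$, or it is $\pm W$ for a wave $W$ of this triad. In the last case $\supp A\subset T_W$. Indeed, the list contains either $W$ itself or two different waves of the triad.

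The operator $G(0)$ has the expansion
\begin{equation}\label{exp}
G(0)\big(A(ax)e^{i\xi\cdot x}u\big)=\sum_{|\alpha|\le r}\frac{(-ia)^{|\alpha|}}{\alpha!}(\p^\alpha A)(ax)\,e^{i\xi\cdot x}\,\p_\xi^\alpha G_\xi u+O(a^r)
\end{equation}
in every Sobolev space. To see this, write $A$ as a Fourier integral in a variable $\zeta$, and apply Taylor's formula to $G_{\xi+a\zeta}u$. By \eqref{schur}, the remainder is $a^{r+1}e^{i\xi\cdot x}R(ax,x)$, where $R(X,x)$ is periodic in $x$ and bounded in every Sobolev space of $(X,x)$. Expanding $R$ in a Fourier series in $x$ gives \eqref{exp}.

Write $\mathcal F=\mathcal F_1+\mathcal F_2+\cdots$ for the Taylor expansion at zero. By \eqref{shape} and induction, each $\mathcal F_r$ is built from products, $\nabla$ and $G(0)$, and $\psi$ enters only through $\nabla\psi$ and $G(0)\psi$. In particular, $\mathcal F_1(U)=(G(0)\psi,-h)$ and
\begin{equation}\label{F2}
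\mathcal F_2(U)=\Big(-\dv(h\nabla\psi)-G(0)\big(hG(0)\psi\big),\ \tfrac12(G(0)\psi)^2-\tfrac12|\nabla\psi|^2\Big).
\end{equation}
We look for $U_a=\sum_{l=1}^na^lU_l$ with real $U_l\in\mathcal A_l\times\mathcal A_l$. Then \eqref{size} holds. By \eqref{tame}, the Taylor remainder of $\mathcal F(U_a)$ after degree $n$ is $O(a^n)$ in every $H^r$. Together with \eqref{exp}, this gives
\[
\p_tU_a-\mathcal F(U_a)=\sum_{l=1}^na^lR_l+O(a^n),\qquad R_l\in\mathcal A_l\times\mathcal A_l,
\]
in every $H^r$, and likewise for the time derivatives. It remains to make $R_1,\dots,R_n$ vanish.

\subsection{The solvability conditions}
On the terms with a given pair $(\omega,\xi)$, the function $U_l$ enters $R_l$ through the operator
\[
\begin{pmatrix}-i\omega&-G_\xi\\1&-i\omega\end{pmatrix}.
\]
If the pair is not characteristic, this operator is invertible on smooth periodic functions. If the pair is $0$ or $W$, then a term $(r_1,r_2)e^{-i\omega t}$ is in its range exactly when the quantity
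\[
\mathcal O_0:=\langle r_1\rangle,\qquad\text{respectively}\qquad\mathcal O_W:=(\omega/2)^{1/2}\langle r_2\bar\varphi_W\rangle-i(2\omega)^{-1/2}\langle r_1\bar\varphi_W\rangle,
\]
vanishes. The pair $-W$ is handled by complex conjugation. We call these functions of $(\tau,X)$ the \emph{obstructions} of $R_l$. Once they vanish, we can choose $U_l$ so that $R_l=0$. Note that, at leading order in $a$, the term \eqref{F2} never contributes to $\mathcal O_0$. Indeed, divergences and functions in the range of $G_0$ have mean zero.

We take $U_1=2\operatorname{Re}\sum_WA_WE_W$, so that $R_1=0$. Since $\langle\bar u\,\nabla_\xi G_\xi u\rangle=2\omega v_W$, the linear terms contribute $D_WA_W$ to the obstruction $\mathcal O_W$ of $R_2$. The quadratic terms contribute only through the triads. Insert $U_1$ in \eqref{F2} and integrate by parts. We find that the obstructions of $\mathcal F_2(U_1)$ from the triad $j$ are
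\[
\gamma_jA_{\sP_j}A_{\sS_j}\ \text{ at }\sS_{j+1},\qquad-\bar\gamma_j\bar A_{\sP_j}A_{\sS_{j+1}}\ \text{ at }\sS_j,\qquad-\bar\gamma_j\bar A_{\sS_j}A_{\sS_{j+1}}\ \text{ at }\sP_j,
\]
with $\gamma_j$ as in \eqref{gamma}. So the obstructions of $R_2$ vanish by \eqref{3w}, and we can arrange that $R_2=0$.

\subsection{The induction}
Let $3\le l\le n$ and assume that $R_1=\dots=R_{l-1}=0$. We make two corrections, which do not change these identities.

\smallskip
$\bullet$ \emph{The mean flow.} For a real function $\Phi(\tau,X)$, we add
\[
\big(-a^{l-1}\p_\tau\Phi,\ a^{l-2}\Phi+a^{l-1}\chi(x)\cdot\nabla_X\Phi\big)
\]
to $U_a$. This changes $h$, $\nabla\psi$ and $G(0)\psi$ at order $a^{l-1}$, so it changes the nonlinear terms only at order $a^l$. By Lemma \ref{long}, $G_\xi(1+i\xi\cdot\chi)$ is $O(|\xi|^2)$, and its mean is $\xi\cdot M\xi+O(|\xi|^3)$. By \eqref{exp}, the linear terms therefore also change only at order $a^l$. The obstruction $\mathcal O_0$ of $R_l$ changes by
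\[
-\p_\tau^2\Phi+\dv_X(M\nabla_X\Phi).
\]
We remove $\mathcal O_0$ by solving this wave equation with zero initial data. The solution has compact support, by the finite speed of propagation.

\smallskip
$\bullet$ \emph{The resonant waves.} Next we add $2a^{l-1}\operatorname{Re}\sum_WA'_WE_W$, with complex $A'_W$. Terms quadratic in this correction have order $2l-2>l$. The obstruction $\mathcal O_0$ is unchanged. Each $\mathcal O_W$ changes by $D_WA'_W$ plus a real linear expression in the two other components $A'$ of each triad that contains $W$. We remove all $\mathcal O_W$ by solving this linear transport system with zero initial data. The sources are supported in $T_W$. By Definition \ref{separated}(i) and (ii), Picard iteration preserves the condition $\supp A'_W\subset T_W$. So the correction belongs to $a^{l-1}\mathcal A_1\times a^{l-1}\mathcal A_1$.

\smallskip
Now we choose $U_l$ so that $R_l=0$. This completes the induction.

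The only correction of order $a$ is the term $(0,a\Phi)$ from the step $l=3$. It vanishes at $t=0$ and does not affect $h$. Accordingly, \emph{the bound \eqref{lead} is to be read for the component $h$ at all times, and for the component $\psi$ at $t=0$}; at later times the leading part of $\psi$ also contains the mean flow $a\Phi(at,ax)$. These are the only two cases used in section \ref{sec3}. \qed

\section{Remainder Estimate and the Proof of Proposition \ref{exact}}\label{sec6}

The function $U_a$ has size $a$ pointwise, but not in Sobolev spaces. We show that the linearized equation nevertheless loses only powers of $a$ on $[0,\tau_*/a]$. The small residual then compensates for this loss in a Nash--Moser iteration. Define
\[
\|w\|_r:=\sup_t\sum_{i\le2}\|\p_t^iw\|_{H^r},\quad\|f\|'_r:=\sup_t\sum_{i\le1}\|\p_t^if\|_{H^r},\quad\mathcal P(w):=\p_t(U_a+w)-\mathcal F(U_a+w).
\]
Let $d$ be a sufficiently large absolute constant, and let $n_*\ge d$. By \eqref{tame} and the Sobolev embedding, if $\|w\|_{2d},\|v\|_{2d}\le a$, then
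\begin{equation}\label{NM1}
\begin{gathered}
\|\mathcal P(w)\|'_r\lesssim1+\|w\|_{r+d},\qquad\|\mathcal P'(w)v\|'_d\lesssim\|v\|_{2d},\\
\|\mathcal P(w+v)-\mathcal P(w)-\mathcal P'(w)v\|'_d\lesssim\|v\|_{2d}^2 .
\end{gathered}
\end{equation}

\subsection{The linearized equation}

\begin{lemma}\label{linear}
There are exponents $c_r\ge1$, depending only on $r$, with the following property. If $w\in C^2_tH^\infty$, $\|w\|_{2d}\le a$ and $f\in C^1_tH^\infty$, then the equation $\mathcal P'(w)v=f$, $v(0)=0$, has a solution with
\begin{equation}\label{NM2}
\|v\|_r\lesssim a^{-c_r}\big(\|f\|'_{r+d}+\|w\|_{r+d}\|f\|'_d\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $G,V,B,\ta$ correspond to $(h,\psi)=U_a+w$. For $w=0$, the function $G(h)\psi$ equals $\p_th$ up to the residual. So \eqref{size} and \eqref{res} show that it is $O(a)$ in $W^{4,\infty}$, together with two time derivatives. By \eqref{tame}, the same is true for $\|w\|_{2d}\le a$. Hence
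\begin{equation}\label{coef}
|V|_2+|\ta-1|_2+|\p_t\ta|_0+|\p_th|_1\lesssim a,\qquad|h|_{r+2}+|V|_{r+2}+|\ta|_{r+2}\lesssim1+\|w\|_{r+d}.
\end{equation}
Following \cite{Lannes}, we write $v=(\zeta,\vartheta+B\zeta)$ and $f=(g_1,g_2+Bg_1)$. By \eqref{shape}, the equation becomes
\begin{equation}\label{lin}
\p_t\zeta+\dv(V\zeta)-G\vartheta=g_1,\qquad\p_t\vartheta+V\cdot\nabla\vartheta+\ta\zeta=g_2 .
\end{equation}
This computation does not require $U_a+w$ to be a solution. Define
\[
\mathcal E(\zeta,\vartheta):=\int\big(\ta\zeta^2+\vartheta G\vartheta+a^2\vartheta^2\big)\,dx,\qquad\mathcal E_r:=\sum_{|\alpha|\le r}\mathcal E(\p^\alpha\zeta,\p^\alpha\vartheta).
\]
Let $\Theta$ be the harmonic extension of $\vartheta$. Let $Y$ be the vector field $(V,\p_th+V\cdot\nabla h)$, multiplied by a cutoff in $y$ that equals $1$ near the interface and $0$ near the bottom. Its flow transports $\Omega(t)$, so
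\[
\frac d{dt}\int\vartheta G\vartheta=2\int G\vartheta\,(\p_t+V\cdot\nabla)\vartheta+\int_{\Omega(t)}\Big(\dv Y\,|\nabla_{x,y}\Theta|^2-2\sum_{i,j}\p_iY_j\,\p_i\Theta\,\p_j\Theta\Big).
\]
The last integral is $O(a\mathcal E)$ by \eqref{coef}. The terms $\pm2\int\ta\zeta G\vartheta$ cancel in the derivative of $\mathcal E$, and we obtain
\begin{equation}\label{E0}
\frac d{dt}\mathcal E^{1/2}\lesssim a\,\mathcal E^{1/2}+\|g_1\|_{L^2}+\|g_2\|_{H^{1/2}} .
\end{equation}

Now apply $\p^\alpha$, $1\le|\alpha|\le r$, to \eqref{lin}. By the Leibniz rule, interpolation and \eqref{coef},
\[
\|\dv[\p^\alpha,V]\zeta\|_{L^2}+\|[\p^\alpha,V]\cdot\nabla\vartheta\|_{H^{1/2}}+\|[\p^\alpha,\ta]\zeta\|_{H^{1/2}}\lesssim a\,\mathcal E_r^{1/2}+(1+\|w\|_{r+d})\mathcal E_1^{1/2}.
\]
For $r=1$ the last term can be omitted. The commutator $[\p^\alpha,G]\vartheta$ is not small, because of the bottom. However, by \eqref{comm} it is of lower order than the energy. Splitting the frequencies at $a^{-2}$, we have
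\[
\|\vartheta\|_{H^r}\lesssim a\|\Lambda\vartheta\|_{H^r}+a^{-2r}\|\vartheta\|_{L^2}.
\]
Hence \eqref{E0} gives
\[
\frac d{dt}\mathcal E_r^{1/2}\lesssim a\,\mathcal E_r^{1/2}+a^{-2r-1}\mathcal E_0^{1/2}+\|(g_1,g_2)\|_{H^{r+1}}+a^{-1}(1+\|w\|_{r+d})\mathcal E_1^{1/2},
\]
and again the last term is absent for $r=1$. We apply Gronwall's inequality for $r=0$, then for $r=1$, and then for general $r$. The exponential factor is $e^{C\tau_*}$, which is independent of $a$. The time derivatives of $v$ are obtained from the equation. This proves \eqref{NM2}. Existence follows from the energy estimates by the usual regularization, as in \cite{Lannes}.
\end{proof}

\subsection{The iteration}
We use the scheme of Saint Raymond \cite{SR}, keeping track of $a$. Set
\[
p:=8d+4,\quad r_*:=2d(p+10),\quad c:=\max\{c_0,c_{r_*}\}+1,\quad\theta_0:=a^{-c},\quad\theta_{k+1}:=\theta_k^{5/4},
\]
and fix an integer $n_*\ge\max\{d,10c\}$. Let $S_k$ be the projection onto the spatial frequencies $|\xi|\le\theta_k$. Starting from $w_0=0$, we define
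\[
\mathcal P'(w_k)v_k=-\mathcal P(w_k),\qquad v_k(0)=0,\qquad w_{k+1}:=w_k+S_kv_k .
\]
We claim that, for small $a$,
\begin{equation}\label{ind}
\|w_k\|_{2d}\le a,\qquad\|\mathcal P(w_k)\|'_d\le\theta_k^{-10},\qquad1+\|w_k\|_{r_*+2d}\le\theta_k^p .
\end{equation}
For $k=0$ this follows from \eqref{res}. Assume that it holds up to $k$. By \eqref{NM1} and \eqref{NM2},
\begin{equation}\label{vk}
\|v_k\|_0\le\theta_k^{-9},\qquad\|v_k\|_r\lesssim a^{-c_r}(1+\|w_k\|_{r+2d}).
\end{equation}
In particular $\|v_k\|_{r_*}\le\theta_k^{p+1}$, and $1+\|w_{k+1}\|_{r_*+2d}\le\theta_k^{p+2d+1}=\theta_{k+1}^p$. By interpolation, $\|v_k\|_{2d}\lesssim\theta_k^{-8}$. Summing over the steps gives $\|w_{k+1}\|_{2d}\le a$. Finally, \eqref{NM1} yields
\[
\|\mathcal P(w_{k+1})\|'_d\lesssim\|(1-S_k)v_k\|_{2d}+\|v_k\|_{2d}^2\lesssim\theta_k^{2d-r_*+p+1}+\theta_k^{-16}\lesssim\theta_k^{-16}.
\]
For small $a$ this is at most $\theta_{k+1}^{-10}$, which proves \eqref{ind}.

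For any fixed $r$, the factor $Ca^{-c_r}$ in \eqref{vk} is at most $\theta_k$ when $k$ is large. So the same argument gives $\|v_k\|_r\le C(r,a)\theta_k^{p+1}$ for all $r$. Interpolating with $\|v_k\|_0\le\theta_k^{-9}$, we see that $w_k$ converges in every norm. The limit $w$ satisfies $\mathcal P(w)=0$, $w(0)=0$ and $\|w\|_{2d}\le a$. The solution $U=U_a+w$ is smooth in time by the equation, and $\ta\ge1/2$ by \eqref{coef}. \qed

\appendix
\section{Analysis of the Bloch Phases}\label{app}

In this appendix we prove Proposition \ref{chain}. Take $m$ from Lemma \ref{long}(i). Choose a unit vector $e$ such that
\begin{equation}\label{choice}
e\cdot\widehat\chi(m)\ne0,\qquad\det(Me,m)\ne0 .
\end{equation}
Only finitely many directions are excluded. We write $\omega_\infty(k):=|k|^{1/2}$ and $c_e:=(e\cdot Me)^{1/2}$. The symbol $o(1)$ refers to the limit $\kappa_0\to\infty$, uniformly in $j$ and $J$.

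\subsection{A model chain}
Let $k$ be large, with $\angle(k,m)\le1/10$. Then $\omega_\infty(k+m)-\omega_\infty(k)\sim|k|^{-1/2}$. By the implicit function theorem, the equation
\[
\omega_\infty(k+m+\rho e)-\omega_\infty(k)=\omega_0(\rho e)
\]
has a unique small positive solution, with $\rho(k)\sim|k|^{-1/2}$ and $\nabla\rho=O(|k|^{-3/2})$. We take $k_0$ in the unit disc around $\kappa_0m$, and we define $k_{j+1}:=k_j+m+\rho(k_j)e$. By induction,
\begin{equation}\label{model}
k_j=\kappa_jm+O(\kappa_j^{1/2}),\qquad\p k_j/\p k_0=I+O(\kappa_0^{-1/2}).
\end{equation}

\subsection{Removing the unwanted resonances}
For $|\alpha|,|\beta|\le n$ with $r:=\alpha+\beta\ge1$, and for $l\in\Gamma^*$, consider the following function of $k_0$,
\[
\Psi:=|\alpha k_j+\beta k_{j+1}+l|^2-\big(\alpha\omega_\infty(k_j)+\beta\omega_\infty(k_{j+1})\big)^4 .
\]
We exclude the trivial cases $(\alpha,\beta,l)=(1,0,0)$ and $(0,1,0)$. We claim that the set of $k_0$ with $|\Psi|<\kappa_j^{-4}$ has measure $\lesssim\kappa_j^{-4}$.

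$\bullet$ Let $r\ge2$. If the set is not empty, then $|\alpha k_j+\beta k_{j+1}+l|=r^2|k_j|+O(1)$ on the whole disc. By \eqref{model}, the derivative of $\Psi$ in the direction $m/|m|$ is then at most $(2r^3-2r^4+o(1))|k_j|\le-1$. The claim follows.

$\bullet$ Let $r=1$ and $q:=k_{j+1}-k_j$. Then
\[
\Psi=2l\cdot(k_j+\beta q)+|l|^2+\Psi_0(k_j,q),\qquad\Psi_0(k,q):=|k+\beta q|^2-\big((1-\beta)\omega_\infty(k)+\beta\omega_\infty(k+q)\big)^4 .
\]
The function $\Psi_0$ is homogeneous of degree two and vanishes to second order at $q=0$. So its gradient with respect to $k_0$ is $O(\kappa_j^{-1})$. Since $k_j$ and $q$ are almost parallel, Taylor's formula gives $\Psi_0=\frac12\beta(1-\beta)|m|^2+o(1)$. If $l=0$, then $\beta\ne0,1$, and the set is empty. If $l\ne0$, the derivative of $\Psi$ in the direction $l/|l|$ is $\gtrsim1$. The claim follows again.

For each $j$, only $O(\kappa_j^2)$ values of $l$ give a nonempty set. The total excluded measure is $\lesssim\sum_j\kappa_j^{-2}\lesssim\kappa_0^{-1}$. So we can fix $k_0$ such that, for all $j$ and in all nontrivial cases,
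\begin{equation}\label{margin}
\Big||\alpha k_j+\beta k_{j+1}+l|-\big(\alpha\omega_\infty(k_j)+\beta\omega_\infty(k_{j+1})\big)^2\Big|\gtrsim\kappa_j^{-5}.
\end{equation}
In particular, \eqref{sep} holds on a ball of radius $\sim\kappa_j^{-5}$ around each $k_j$.

\subsection{The exact chain}
We now replace $\omega_\infty$ by the exact frequency $\omega$. We work backward from $j=J$, so that each correction is much smaller than the margins that it affects. We keep $k_J$. Given the new $k_{j+1}$, we solve
\[
\omega(k_{j+1})-\omega(k_{j+1}-m-\rho_je)=\omega_0(\rho_je)
\]
for $\rho_j$, and we set $\xi_j:=\rho_je$ and $k_j:=k_{j+1}-m-\xi_j$. The derivative of this equation in $\rho_j$ has size $1$, and its derivative in $k_{j+1}$ is $O(\kappa_j^{-3/2})$. By Lemma \ref{short}, the distance $d_j$ from the new $k_j$ to the old one satisfies
\[
d_j\le(1+C\kappa_j^{-3/2})d_{j+1}+Ce^{-c\kappa_j}.
\]
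Hence $d_j\lesssim e^{-c\kappa_j}$, and \eqref{margin} persists. This proves (a).

Lemma \ref{short} and \eqref{margin} give (b) for $\alpha+\beta\ge1$. The case $\alpha+\beta\le-1$ follows by symmetry. If $\alpha+\beta=0$, the pair is $\beta\sP_j$, and only the lowest eigenvalue matters. By Lemma \ref{long}(ii), the analytic function $\omega_0(\beta\rho e)-\beta\omega_0(\rho e)$ is not identically zero for $2\le\beta\le n$. So it has no small positive zero. This completes the proof of (b).

\subsection{The coupling constant}
Write $k=k_j$, $k'=k_{j+1}$ and $q=m+\xi_j$. By Lemma \ref{short}, we may replace $\varphi_2$ and $\varphi_3$ in \eqref{gamma} by $e^{ik\cdot x}$ and $e^{ik'\cdot x}$, with an exponentially small error. The mean in \eqref{gamma} then equals
\[
\widehat{u_{\xi_j}}(m)\Big[\omega_1\big(k\cdot k'-|k||k'|\big)+\omega_2\big(q\cdot k'-\omega_1^2|k'|\big)+\omega_3\big(q\cdot k+\omega_1^2|k|\big)\Big]+O(e^{-c\kappa_j}).
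\]
The bracket is $(2+o(1))|m||k|^{3/2}$. By Lemma \ref{long} and \eqref{choice}, $|\widehat{u_{\xi_j}}(m)|\sim\kappa_j^{-1/2}$. Since $\omega_1\omega_2\omega_3\sim\kappa_j^{1/2}$, we obtain $|\gamma_j|\sim\kappa_j^{3/4}$. A change of the phase of $\varphi_1$ makes $\gamma_j$ positive. This proves (d).

\subsection{The group velocities}
By Lemmas \ref{long} and \ref{short} and by \eqref{model},
\begin{equation}\label{vel}
v_{\sP_j}=Me/c_e+o(1),\qquad v_{\sS_j}=o(1),\qquad w_j=-|k_j|^{-3/2}\big(m/4+o(1)\big).
\end{equation}
Together with \eqref{choice}, this gives the estimates in (c).

It remains to put the velocities in general position. Apart from the relations $\sS_{j+1}=\sS_j+\sP_j$, the properties proved so far persist under small perturbations of the finite chain. We proceed by induction on $j$. We freeze $k_0,\dots,k_j$, and we let $\xi_j=\rho_j\zeta$ move along the curve
\[
\omega(k_j+m+\rho_j\zeta)-\omega(k_j)=\omega_0(\rho_j\zeta).
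\]
The later pumps are adjusted by the implicit function theorem. At $\zeta=e$, this curve is $C^2$-close to the ellipse $\zeta\cdot M\zeta=c_e^2$. Along it, the velocity $P:=v_{\sP_j}$ is $C^2$-close to $M\zeta/c_e$. The Hessian of $\omega_\infty$ is nondegenerate, so the velocity $S:=v_{\sS_{j+1}}$ is, after a translation and a dilation by $\kappa_j^2$, also $C^2$-close to a nondegenerate linear image of this ellipse. Thus $P$ and $S$ move along curves of nonzero curvature. Each of them meets a line through two earlier velocities only at isolated points.

Finally, let $Z$ be an earlier velocity, and consider $\det(P-S,Z-S)$. If $Z$ belongs to a signal, then $S-Z$ is a sum of vectors $w_i$. So the determinant is nonzero by \eqref{vel} and \eqref{choice}. If $Z$ belongs to a pump, the derivative of the determinant along the curve is $c_e^{-2}\det(M\zeta',Me)+o(1)$. This is nonzero, because the unit tangent $\zeta'$ of the ellipse at $e$ is not parallel to $e$. Hence an arbitrarily small move of $\xi_j$ removes all collinear triples that contain $P$ or $S$. This completes the induction and the proof of Proposition \ref{chain}. \qed

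\end{document}
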